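\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Holomorphy of magnetic heat semigroups on $L^1$]
{Manifolds and graphs whose magnetic heat semigroups are holomorphic on $L^{1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the weighted Riemannian manifolds and weighted graphs on which
every magnetic heat semigroup is holomorphic on $L^{1}$, by an inequality between
mean exit times and first Dirichlet eigenvalues.
\end{abstract}
\maketitle

\section{Introduction}

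Let $X$ be a connected non-compact Riemannian manifold, not necessarily complete,
and let $m$ be a measure on $X$ with a smooth positive density. For a smooth real
$1$-form $A$ denote by $L_A$ the self-adjoint operator associated with the closure of
\[
\int_X|du+iuA|^2\,dm,\qquad u\in C_c^\infty(X),
\]
and put $L=L_0$. The diamagnetic inequality
\begin{equation}
|e^{-tL_A}u|\le e^{-tL}|u|\label{dia}
\end{equation}
shows that $e^{-tL_A}$ is a contraction semigroup on every $L^p(m)$, and by Stein's
interpolation argument \cite{st} it is holomorphic for $1<p<\infty$. At $p=1$
holomorphy can fail even for $A=0$. The Ornstein--Uhlenbeck semigroup is the
classical instance \cite{da1}; see \cite{four} for recent examples concerning
operators in divergence form. This raises the problem of finding the spaces on
which holomorphy extends to $L^1$.

The general positive results rest on off-diagonal kernel bounds, which by
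(\ref{dia}) apply to all $A$ at once. Ouhabaz \cite{ou} proved that a self-adjoint
semigroup with a Gaussian upper bound on a Euclidean domain is holomorphic on
$L^1$. Davies \cite{da2} and Carron--Coulhon--Ouhabaz \cite{cco} treated Gaussian
bounds under volume growth conditions, and Duong--Robinson \cite{dr} treated bounds
of Poisson type on doubling spaces. In another direction, Arendt--Batty \cite{ab}
showed that holomorphy on $L^1$ survives the addition of a non-negative potential.
More recently Gl\"uck \cite{gl} showed that it passes from a positive semigroup to
every positive semigroup below it. These last two theorems do not apply to
$e^{-tL_A}$, which is not positive. To our knowledge no necessary and sufficient
condition on $X$ has been given.

In this article we give one. For a smooth relatively compact domain $U$ let
$\lambda(U)$ be the first Dirichlet eigenvalue and $T(U)$ the largest mean exit time
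of the diffusion from $U$. Then $e^{-tL_A}$ is holomorphic on $L^1$ for every $A$ if
and only if
\begin{equation}
\sup_U\ \lambda(U)\min\{T(U),1\}<\infty\label{main}
\end{equation}
(Theorem \ref{t4}). Nothing is assumed about curvature, volume or the heat kernel,
and the same theorem holds on weighted graphs. Bounded holomorphy, uniformly in
$A$, is equivalent to $\sup_U\lambda(U)T(U)<\infty$, with numerical constants in
both directions (Theorem \ref{t3}). The product $\lambda(U)T(U)$ has been studied
for its own sake by van den Berg--Carroll \cite{bc}, Giorgi--Smits \cite{gs} and
Vogt \cite{vo}.

The sufficiency is proved for every self-adjoint semigroup dominated by a symmetric
sub-Markovian one, so it covers vector bundles and non-local operators. We apply
the method to obtain the sharp dependence on the dimension under non-negative Ricci
curvature, and bounded holomorphy on a graph of exponential growth. Two limits of
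the results should be stated. Unlike Gaussian bounds, our method does not give the
angle $\pi/2$. Also, (\ref{main}) characterizes the holomorphy of the whole family
$e^{-tL_A}$ and not that of $e^{-tL}$ alone: on the graph in our last example
$e^{-tL}$ is holomorphic and some $e^{-tL_A}$ is not.

\section{Preliminaries}

Let $(X,m)$ be a $\sigma$-finite measure space, and let $L\ge0$ be a self-adjoint
operator on $L^2(m)$ such that $0\le f\le1$ implies $0\le e^{-tL}f\le1$. Its
quadratic form is denoted by $\cE$ and is $\infty$ outside the form domain.
Integrals over subsets of $X$ are taken with respect to $m$. For an operator on
$L^2$ we write $\|\cdot\|_p$ for its $L^p$-operator norm, computed on $L^2\cap L^p$.

Let $\cD$ be the class of all self-adjoint operators $H\ge0$ on spaces
$L^2(\Omega;\mathbb{C}^d)$, with $d\ge1$ and $\Omega\subset X$ of positive measure,
such that
\begin{equation}
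|e^{-tH}u|\le e^{-tL}|u|\qquad\text{for }t>0,\ u\in L^2(\Omega;\mathbb{C}^d).\label{dom}
\end{equation}
Functions on $\Omega$ are extended by $0$. Each $e^{-tH}$ extends to a strongly
continuous contraction semigroup on $L^1$. For $\omega\ge0$ set
\[
N_\omega(H)=\sup_{\re z>\omega}\|z(H+z)^{-1}\|_1
=\sup_{\re z>\omega}\|z(H+z)^{-1}\|_\infty\ \ge1 .
\]
The two suprema agree by duality. The semigroup is holomorphic on $L^1$ if and only
if $N_\omega(H)<\infty$ for some $\omega$, and it is bounded holomorphic if and only
if $N_0(H)<\infty$; see \cite[Section 3.7]{abhn}. Write $\lambda(L+V)$ for the bottom
of the $L^2$-spectrum of $L+V$, and set
\[
Q_\omega=\sup\bigl\{\lambda(L+V)\,\|(L+V)^{-1}\|_\infty;\
V\in L^\infty(m)\text{ real},\ \operatorname{ess\,inf}V>\omega\bigr\}.
\]

The converse statements concern the following two cases.

\smallskip\noindent
(M) $X$, $m$, $L_A$ are as in the introduction. A \emph{magnetic potential} is a
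smooth real $1$-form $A$. We write $\dv A$ for the divergence of the dual vector
field with respect to $m$, and $\Gamma(A)=2|A|^2$. The class $\cU$ consists of the
non-empty, connected, relatively compact open sets with smooth boundary.

\smallskip\noindent
(G) $X$ is countably infinite and $m(x)>0$. We are given weights
$b(x,y)=b(y,x)\ge0$ defining a connected graph, with $b(x,x)=0$ and
$\sum_yb(x,y)<\infty$. A \emph{magnetic potential} is a real function
$A(x,y)=-A(y,x)$. The operator $L_A$ is associated with the closure of
\[
\frac12\sum_{x,y}b(x,y)\,\bigl|u(x)-e^{iA(x,y)}u(y)\bigr|^2
\]
on finitely supported functions, and $L=L_0$. We write $du(x,y)=u(y)-u(x)$ and
\[
\dv A(x)=\frac1{m(x)}\sum_yb(x,y)A(x,y),\qquad
\Gamma(A)(x)=\frac1{m(x)}\sum_yb(x,y)A(x,y)^2 .
\]
The class $\cU$ consists of the non-empty finite sets.

\smallskip
In both cases put $\Delta=\dv d$. Let $Z_t$ be the minimal Markov process with
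generator $\Delta$, with lifetime $\zeta$ and exit times $\tau_U$. Let $\Phi_t(A)$ be
the Stratonovich integral of $A$ along $Z$ up to time $t$ in case (M), and
$\sum_{r\le t}A(Z_{r-},Z_r)$ in case (G). The Feynman--Kac--It\^o formula states that
\begin{equation}
e^{-tL_A}u(x)=\mathbb{E}_x\bigl[e^{i\Phi_t(A)}u(Z_t);\ t<\zeta\bigr].\label{fki}
\end{equation}
In case (M) it follows from It\^o's formula on the sets of $\cU$ by exhaustion
(compare \cite{si}), and for case (G) see \cite{gks}. In particular $L_A\in\cD$. In
case (M) the class $\cD$ also contains the Friedrichs extensions of
$\nabla^*\nabla+V$, for metric connections on Hermitian bundles and locally bounded
endomorphisms $V\ge0$. This is the Kato--Simon inequality \cite{gu}, read in a
measurable orthonormal frame. We also recall that for $U\in\cU$, $x\in U$ and a
bounded magnetic potential $F$,
\begin{equation}
M_t=\Phi_{t\wedge\tau_U}(F)-\int_0^{t\wedge\tau_U}\dv F(Z_r)\,dr\label{mart}
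\end{equation}
is a martingale with
$\mathbb{E}_xM_t^2=\mathbb{E}_x\int_0^{t\wedge\tau_U}\Gamma(F)(Z_r)\,dr$.

For $U\in\cU$ let $L_U$ be $-\Delta$ on $U$ with the Dirichlet condition, and let
$\lambda(U)>0$ be its first eigenvalue. With the convention $1/0=\infty$, set
\begin{gather*}
w_U(x)=L_U^{-1}1(x)=\mathbb{E}_x\tau_U,\qquad T(U)=\max w_U,\\
T_\omega(U)=\min\{T(U),1/\omega\},\qquad
q_\omega=\sup_{U\in\cU}\lambda(U)T_\omega(U).
\end{gather*}
Thus (\ref{main}) means $q_1<\infty$. The first lemma passes from domains to
potentials.

\begin{lemma}\label{l1}
In cases $(M)$ and $(G)$ we have $Q_\omega\le6q_\omega+4$.
\end{lemma}

\begin{proof}
Let $V$ be as in the definition of $Q_\omega$. For $\Omega\in\cU$ let
$w=(L_\Omega+V)^{-1}1$, extended by $0$. This function is continuous, and
$T=\max w\le1/\omega$. When $\Omega$ exhausts $X$, the number $T$ increases to
$\|(L+V)^{-1}\|_\infty$. So it is enough to estimate $\lambda(L+V)T$.

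Fix $0<\delta<T/2$. There is $U\in\cU$ containing a maximum point of $w$ such that
$w>T/2$ in $U$, and $w\le T/2+\delta$ on $\partial U$ in case (M) and outside $U$ in
case (G). In case (G) take $U=\{w>T/2\}$. In case (M) take a component of a smooth
open set lying between $\{w\ge T/2+\delta\}$ and $\{w>T/2\}$. Since $-\Delta w\le1$
in $U$, the maximum principle gives $w\le w_U+T/2+\delta$ there. Hence
\[
T_\omega(U)\ge T/2-\delta,\qquad\lambda(U)\le\frac{q_\omega}{T/2-\delta}.
\]
The function $h=3T/2-w$ is at least $T/2$ on $X$ and at most $T$ on $U$. Therefore
\[
\frac{-\Delta h}{h}=\frac{Vw-1}{h}\ge\frac V2-\frac2T\qquad\text{in }U.
\]
Let $\phi$ be a normalized real first eigenfunction of $L_U$. Picone's inequality
$\cE(\phi)\ge\int\phi^2(-\Delta h)/h$ yields $\int V\phi^2\le2\lambda(U)+4/T$.
Consequently $\lambda(L+V)\le3\lambda(U)+4/T$, and we let $\delta\to0$.
\end{proof}

\section{Currents and estimates by energy}

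If $u$ is almost an eigenfunction with a non-real eigenvalue, then its current has a
divergence close to a non-zero multiple of $|u|^2$. The first lemma of this section
estimates this current by the defect in the domination inequality. The second one
goes the other way and constructs a current of small energy with a given divergence.

We begin in the general setting. Fix $H\in\cD$, $z=s+i\theta$ with $s>0$, a non-zero
$f\in L^2\cap L^\infty(\Omega;\mathbb{C}^d)$ and $\epsilon>\|f\|_\infty$. Set
\[
u=(H+z)^{-1}f,\qquad R=|u| .
\]
By (\ref{dom}) we have $R\le(L+s)^{-1}|f|$, so that
\begin{equation}
s\|R\|_\infty\le\|f\|_\infty.\label{triv}
\end{equation}
To avoid questions of regularity we use the Yosida approximation
\[
P=\beta(\beta+L)^{-1},\qquad L_\beta=\beta(1-P)=LP\qquad(\beta>0).
\]
Its form satisfies $0\le\cE_\beta(v)\le\min\{\cE(v),\beta\|v\|_2^2\}$. For real
$\eta\in L^2\cap L^\infty$ put
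\[
D(\eta)=\cE_\beta(R\eta)-\int R\eta^2L_\beta R .
\]

\begin{lemma}\label{l2}
For every sufficiently large $\beta$ there is a function $W\ge0$ with $WR\in L^2$
and with the following properties.\newline
$(1)$ The function $L_\beta R+(W+s)R$ is at most $\epsilon$ on $X$ and at least
$-\epsilon$ on $\{R>0\}$.\newline
$(2)$ For real $\eta\in L^2\cap L^\infty$ we have
$0\le D(\eta)\le\|R\|_\infty^2\cE_\beta(\eta)$ and
\[
|\theta|\int R^2\eta^2\le\epsilon\int R\eta^2
+2D(\eta)^{1/2}\Bigl(\int WR^2\eta^2\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
The operator $S=\beta(\beta+H)^{-1}$ is self-adjoint and satisfies $|Sv|\le P|v|$.
Since $\beta(u-Su)=S(f-zu)$, we have
\[
f_\beta:=\beta(u-Su)+zu=Sf+\frac z\beta\,S(f-zu).
\]
Hence $|f_\beta|\le\epsilon$ for large $\beta$. Let $\langle\cdot,\cdot\rangle$ be
the inner product of $\mathbb{C}^d$, linear in the first variable. Define $W$ by
\[
WR^2=\beta\bigl(R\,PR-\re\langle Su,u\rangle\bigr)
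\]
on $\{R>0\}$, and $W=0$ elsewhere. Then $0\le WR\le2\beta PR$. The real and imaginary
parts of $\langle f_\beta,u\rangle$ are
\begin{equation}
\re\langle f_\beta,u\rangle=R\bigl(L_\beta R+(W+s)R\bigr),\qquad
\im\langle f_\beta,u\rangle=\theta R^2-\beta\im\langle Su,u\rangle.\label{parts}
\end{equation}
The first identity proves (1) on $\{R>0\}$. On $\{R=0\}$ we have
$L_\beta R=-\beta PR\le0$.

For (2) we reduce to finite matrices, as Liskevich--Perelmuter \cite{lp} did for
sector estimates on $L^p$. By dominated convergence we may assume that
$\eta=\sum_j\eta_j1_{E_j}$, with a finite partition $\{E_j\}$ of $X$ and distinct
values $\eta_j$. Set
\[
p_{jk}=\beta\int_{E_k}R\,P(1_{E_j}R),\qquad
c_{jk}=\beta\int_{E_k}\langle S(1_{E_j}u),u\rangle .
\]
Then $p_{jk}=p_{kj}$, $c_{jk}=\overline{c_{kj}}$ and $|c_{jk}|\le p_{jk}$. These
symmetries give
\begin{align*}
D(\eta)&=\frac12\sum_{j,k}p_{jk}(\eta_k-\eta_j)^2,\\
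\int WR^2\eta^2&=\sum_{j,k}(p_{jk}-\re c_{jk})\eta_k^2
\ge\frac14\sum_{j,k}(p_{jk}-\re c_{jk})(\eta_k+\eta_j)^2,\\
\beta\int\eta^2\im\langle Su,u\rangle
&=\frac12\sum_{j,k}(\im c_{jk})(\eta_k-\eta_j)(\eta_k+\eta_j).
\end{align*}
We have $(\im c_{jk})^2\le2p_{jk}(p_{jk}-\re c_{jk})$. By the Cauchy--Schwarz
inequality the modulus of the third expression is therefore at most
$2D(\eta)^{1/2}(\int WR^2\eta^2)^{1/2}$. Integrating the second identity of
(\ref{parts}) against $\eta^2$ gives the displayed inequality of (2). Finally, extend
$P$ to bounded functions, so that $P1\le1$. Then
\[
\cE_\beta(\eta)=\beta\int\eta^2(1-P1)
+\frac\beta2\sum_{j\ne k}(\eta_k-\eta_j)^2\int_{E_k}P1_{E_j},
\]
and comparison with the formula for $D(\eta)$ gives
$D(\eta)\le\|R\|_\infty^2\cE_\beta(\eta)$.
\end{proof}

The next lemma is related to the representation of form-bounded potentials as
divergences, due to Maz'ya--Verbitsky \cite{mv}. Here the energy has to be measured
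against a Green function.

\begin{lemma}\label{l3}
Assume $(M)$ or $(G)$. Let $U\in\cU$ and $0<s\le\lambda(U)/2$. Let $\nu$ be a
probability density on $U$, belonging to $C_c^\infty(U)$ in case $(M)$, and put
$g_0=(L_U+s)^{-1}\nu$. Then there is a bounded magnetic potential $F$ such that
\[
\dv F=1\ \text{ in }U,\qquad\int_Ug_0\,\Gamma(F)\le\frac{24}{s\lambda(U)}.
\]
\end{lemma}

\begin{proof}
Extend $g_0$ by $0$ and put $g=g_0+(s\,m(U))^{-1}$. Then
\begin{equation}
\int_Ug\le\frac2s,\qquad-\Delta g=\nu-sg_0\ge-sg\ \text{ in }U.\label{g}
\end{equation}
We look for $F$ in the form
\[
F=-\frac{dh}{2g}\ \text{ in case (M)},\qquad
F(x,y)=\frac{h(x)-h(y)}{g(x)+g(y)}\ \text{ in case (G)},
\]
where $h$ satisfies the Dirichlet condition for $U$. Since $g$ is bounded above and
below, the equation $\dv F=1$ in $U$ has a unique solution $h$. In case (M) the
functions $g,h$ are smooth on $\overline U$, and we extend $F$ from $\overline U$ to
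a smooth form with compact support. Testing the equation with $h$ gives
\[
I:=\int_Uh=\int_U\frac{|dh|^2}{2g},\qquad\text{respectively}\qquad
I=\frac12\sum_{x,y}b(x,y)\frac{(h(x)-h(y))^2}{g(x)+g(y)} .
\]
In both cases $\int_Ug\,\Gamma(F)\le I$.

Put $v=h/\sqrt g$ and $\psi=h/g$. We claim that
\begin{equation}
\cE(v)+\int_U\psi^2(-\Delta g)\le6I.\label{claim}
\end{equation}
In case (M) write $a=g^{-1/2}dh$ and $c=\psi g^{-1/2}dg$. Then
\[
|dv|^2+dg\cdot d(\psi^2)=|a-c/2|^2+2c\cdot(a-c)
=|a|^2+a\cdot c-\tfrac74|c|^2\le3|a|^2,
\]
and integration gives (\ref{claim}). In case (G) it is enough to multiply the
inequality
\[
(v(x)-v(y))^2+(g(x)-g(y))\bigl(\psi(x)^2-\psi(y)^2\bigr)
\le6\,\frac{(h(x)-h(y))^2}{g(x)+g(y)}
\]
by $b(x,y)/2$ and sum. To prove this inequality we may assume, by symmetry and
homogeneity, that $g(x)=1$ and $g(y)=r^2$ with $0<r\le1$. With $a=h(x)-h(y)$ and
$c=(1-r)\psi(y)$, its left side equals
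\[
(2-r^2)a^2+2(r^3+r^2-r)ac-\bigl((1+r)^2(1+r^2)-r^2\bigr)c^2 .
\]
This is at most $2a^2+2|ac|-c^2\le3a^2\le6a^2/(1+r^2)$, as required.

By (\ref{g}) and (\ref{claim}) we have $(\lambda(U)-s)\|v\|_2^2\le6I$. Hence
\[
I^2\le\|v\|_2^2\int_Ug\le\frac{12I}{\lambda(U)}\cdot\frac2s ,
\]
which proves the lemma.
\end{proof}

\section{Passage from exit times to holomorphy}

In this section $(X,m)$ and $L$ are arbitrary, and we keep the notation of Lemma
\ref{l2}. We shall see that $R$ is almost a subsolution of a Schr\"odinger operator
whose spectrum lies above a multiple of $|\theta|$.

\begin{theorem}\label{t1}
For every $H\in\cD$ and $\omega\ge0$,
\[
N_\omega(H)\le1+12Q_\omega .
\]
\end{theorem}

\begin{proof}
Let $s>\omega$ and $\theta\ne0$. In view of (\ref{triv}) it is enough to prove
\begin{equation}
|\theta|\,\|R\|_\infty\le12Q_\omega\epsilon.\label{goal}
\end{equation}
Take $\beta\ge\max\{s,|\theta|\}$ so large that Lemma \ref{l2} applies and
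$s/(1+s/\beta)>\omega$. Set
\[
V=\min\{\beta,\ W+s+\epsilon/R\},\qquad V'=\frac V{1+V/\beta},
\]
with $V=\beta$ on $\{R=0\}$. Then $V'\ge V/2$ and $\operatorname{ess\,inf}V'>\omega$.
Part (1) of Lemma \ref{l2} gives
\begin{equation}
(L_\beta+V)R\le2\epsilon.\label{sub}
\end{equation}

Let $v\in L^2\cap L^\infty$ be real, and write $v=v_1+v_2$ with
$v_1=1_{\{V<\beta\}}v$. On $\{V<\beta\}$ we have $R>\epsilon/\beta$, so $\eta=v_1/R$
(taken to be $0$ elsewhere) belongs to $L^2\cap L^\infty$. The lower bound in (1) of
Lemma \ref{l2} shows
\[
D(\eta)\le\cE_\beta(v_1)+\int Vv_1^2 .
\]
Therefore (2) of that lemma yields
\[
|\theta|\,\|v_1\|_2^2\le\int\frac\epsilon R\,v_1^2+D(\eta)+\int Wv_1^2
\le\cE_\beta(v_1)+2\int Vv_1^2 .
\]
Moreover
\[
\cE_\beta(v_1)\le2\cE_\beta(v)+2\beta\|v_2\|_2^2,\qquad
|\theta|\,\|v_2\|_2^2\le\beta\|v_2\|_2^2=\int Vv_2^2 .
\]
Adding these estimates we obtain
\[
|\theta|\,\|v\|_2^2\le2\cE_\beta(v)+3\int Vv^2\le6\Bigl(\cE_\beta(v)+\int V'v^2\Bigr).
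\]
This extends by continuity to all real $v\in L^2$. Since $\cE_\beta\le\cE$, it follows
that $\lambda(L+V')\ge|\theta|/6$, and so
\[
\|(L+V')^{-1}\|_\infty\le\frac{6Q_\omega}{|\theta|}.
\]

The function $R'=PR$ lies in the domain of $L$, and it satisfies $LR'=L_\beta R$ and
$R=R'+\beta^{-1}LR'$. Thus
\[
(L_\beta+V)R=(1+V/\beta)(L+V')R',
\]
and (\ref{sub}) gives $(L+V')R'\le2\epsilon$. As $(L+V')^{-1}$ preserves positivity,
$R'\le12Q_\omega\epsilon/|\theta|$. By (\ref{sub}) again,
$R\le R'+2\epsilon/\beta$. Letting $\beta\to\infty$ proves (\ref{goal}).
\end{proof}

One can also insert an explicit test function into Lemma \ref{l2}. For constants
$K\ge0$ and $0<\delta\le1$ consider the following condition.

\smallskip\noindent
(F) Every set of positive measure carries a bounded probability density $\nu$ such
that for each $t>0$ there is a real function $\eta$ with
\[
\eta^2\le e^{-tL}\nu,\qquad\int\eta^2\ge\delta,\qquad\cE(\eta)\le K/t .
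\]

\begin{theorem}\label{t2}
If $(F)$ holds, then for every $H\in\cD$
\[
N_0(H)\le1+2\delta^{-1}+32K^{1/2}\delta^{-3/2}.
\]
\end{theorem}

\begin{proof}
Normalize $f$ so that $\|R\|_\infty=1$, and put $t=\delta/(8\epsilon)$. Let $\nu$ be
the density given by (F) for the set $\{R>1-\epsilon t\}$, and write
$\nu_r=e^{-rL}\nu$. For $R'=PR$, part (1) of Lemma \ref{l2} gives
\begin{equation}
\frac d{dr}\int R'\nu_r=-\int(L_\beta R)\nu_r\ge\int WR\,\nu_r-\epsilon.\label{ode}
\end{equation}
Note that $R'\le1$, and that $R'\to R$ in $L^2$ as $\beta\to\infty$. Dropping the term
with $W$, integrating and passing to the limit, we find
\[
\int(1-R)\nu_r\le1-\int R\nu_r\le2\epsilon t=\delta/4\qquad(0\le r\le t).
\]
Now fix a large $\beta$ with $\int R'\nu\ge1-\epsilon t$. Then (\ref{ode}) gives
$\int_0^t(\int WR\,\nu_r)\,dr\le2\epsilon t$, so some $r\in[t/2,t]$ satisfies
$\int WR\,\nu_r\le4\epsilon$. Let $\eta$ be the function given by (F) at this time $r$.
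Using $R^2\ge1-2(1-R)$, we get
\begin{gather*}
\int R^2\eta^2\ge\frac\delta2,\qquad\int R\eta^2\le1,\\
\int WR^2\eta^2\le4\epsilon,\qquad
D(\eta)\le\cE(\eta)\le\frac{16K\epsilon}\delta .
\end{gather*}
Part (2) of Lemma \ref{l2} now reads
$|\theta|\delta/2\le\epsilon\,(1+16\sqrt{K/\delta})$. Together with (\ref{triv}) this
proves the theorem.
\end{proof}

\section{Equivalence between exit time bounds and holomorphy}

Throughout this section we assume (M) or (G). If $\lambda(U)T(U)$ is large, the line
integral of the current from Lemma \ref{l3} measures the elapsed time with a small
error. A magnetic phase can then cancel the oscillation $e^{-i\theta t}$ in the
resolvent.

\begin{lemma}\label{l4}
Let $U\in\cU$ and $16/T(U)\le s\le\lambda(U)/2$. There is a magnetic potential $A_0$
with the following property. If $A=A_0$ on $U$ $($on $U\times U$ in case $(G))$, then
\[
N_\omega(L_A)\ge\Bigl(\frac{\lambda(U)}{192\,s}\Bigr)^{1/2}
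\qquad\text{for }0\le\omega<s .
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(U)$, $T=T(U)$ and $\tau=\tau_U$. Choose $\nu$ as in Lemma
\ref{l3} with $\int w_U\nu\ge15T/16$, and let $F$ be given by that lemma. Set
\[
\theta=(s\lambda/48)^{1/2},\qquad A_0=\theta F .
\]
Start $Z$ with the law $\nu\,dm$, and let $\kappa$ be an independent exponential time
of rate $s$. The Markov property at $\kappa$ gives
\[
\frac{15}{16}T\le\mathbb{E}\tau\le\frac1s+T\,\mathbb{P}(\kappa<\tau),
\]
so $\mathbb{P}(\kappa<\tau)\ge7/8$. Let $M$ be the martingale (\ref{mart}). Since
$\dv F=1$ in $U$, we have $\Phi_\kappa(A)=\theta\kappa+\theta M_\kappa$ on
$\{\kappa<\tau\}$. Also
\[
\mathbb{E}M_\kappa^2=\mathbb{E}\int_0^\tau e^{-sr}\Gamma(F)(Z_r)\,dr
=\int_Ug_0\,\Gamma(F)\le\frac{24}{s\lambda}.
\]
By (\ref{fki}),
\[
s\int\nu\,(L_A+s+i\theta)^{-1}1_U
=\mathbb{E}\bigl[e^{i(\Phi_\kappa(A)-\theta\kappa)}1_U(Z_\kappa);\ \kappa<\zeta\bigr].
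\]
The real part of the right side is at least
\[
\mathbb{E}[\cos\theta M_\kappa;\ \kappa<\tau]-\mathbb{P}(\kappa\ge\tau)
\ge\frac78-\frac{\theta^2}2\cdot\frac{24}{s\lambda}-\frac18=\frac12 .
\]
Hence $\|(L_A+s+i\theta)^{-1}\|_\infty\ge1/(2s)$, and $N_\omega(L_A)\ge\theta/(2s)$.
\end{proof}

\begin{theorem}\label{t3}
In cases $(M)$ and $(G)$, for every $\omega\ge0$,
\[
\frac{\sqrt{q_\omega}}{56}\le\sup_AN_\omega(L_A)\le\sup_{H\in\cD}N_\omega(H)
\le72\,q_\omega+49 .
\]
In particular, the semigroups $e^{-tL_A}$ are bounded holomorphic on $L^1$ uniformly
in $A$ if and only if $\sup_{U\in\cU}\lambda(U)T(U)<\infty$.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem \ref{t1} and Lemma \ref{l1}. Let $U\in\cU$. If
$\lambda(U)T_\omega(U)\ge32$, then Lemma \ref{l4} applies with
$s=16/T_\omega(U)>\omega$ and gives
\[
\sup_AN_\omega(L_A)^2\ge\frac{\lambda(U)T_\omega(U)}{3072}.
\]
Otherwise the same inequality holds because $N_\omega\ge1$. Since $3072<56^2$, the
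lower bound follows.
\end{proof}

To obtain a single magnetic potential for which holomorphy fails, we need domains
that are far apart.

\begin{lemma}\label{l5}
Suppose $q_1=\infty$, and let $X_0\subset X$ be compact. Then $\lambda(U)T_1(U)$ is
unbounded over the sets $U\in\cU$ with $\overline U\cap X_0=\emptyset$.
\end{lemma}

\begin{proof}
In case (G), $x\in U$ implies $\lambda(U)\le m(x)^{-1}\sum_yb(x,y)$. So
$\lambda(U)T_1(U)$ is bounded over the sets which meet the finite set $X_0$.

Consider case (M). If $T(U)>1$, choose a regular value $c\in(T(U)-1,T(U)-1/2)$ of
$w_U$, and replace $U$ by the component of $\{w_U>c\}$ containing a maximum point. This
does not decrease $\lambda$, and the new value of $T$ lies in $(1/2,1)$. Thus
$\lambda(U)T(U)$ is unbounded over the sets with $T(U)\le1$. For such a set write
$T=T(U)$, let $w$ be $w_U$ extended by $0$, and let $o$ be a maximum point of $w$. Fix
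$\chi\in C_c^\infty(X)$ with $0\le\chi\le1$ and $\chi=1$ on $X_0$.

Suppose first that $o\in\operatorname{supp}\chi$. The function $w$ satisfies
$-\Delta w\le1$ weakly on $X$. By the local maximum estimate
\cite[Theorem 8.17]{gt} there are $r_0,C>0$, independent of $U$, such that for
$r\le r_0$ the balls $B_r$, $B_{2r}$ centered at $o$ are relatively compact and
\[
m(B_{2r})\le Cm(B_r),\qquad
T^2\le C\Bigl(\frac1{m(B_r)}\int_{B_r}w^2+r^4\Bigr).
\]
Take $r=a\sqrt T$ with $a=\min\{r_0,(2C)^{-1/4}\}$. Then
$\int_{B_r}w^2\ge T^2m(B_r)/(2C)$. Let $0\le\xi\le1$ be a $1/r$-Lipschitz function equal
to $1$ on $B_r$ and to $0$ outside $B_{2r}$. We have
\[
\cE(\xi w)=\int\xi^2w+\int w^2|d\xi|^2\le(1+a^{-2})\,T\,m(B_{2r}),
\]
hence $\lambda(U)T\le2C^2(1+a^{-2})$.

Therefore $\chi(o)=0$ whenever $\lambda(U)T$ is large. In that case choose a regular
value $c\in(0,T/2)$ of $w-T\chi$ on $U$, and let $U'$ be the component of
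$\{w-T\chi>c\}$ containing $o$. Then $U'\in\cU$ and
$\overline{U'}\subset U\setminus X_0$. The maximum principle applied to $w-T\chi-c$
gives
\[
\frac T{2(1+\|\Delta\chi\|_\infty)}\le T(U')\le1 .
\]
Since $\lambda(U')\ge\lambda(U)$, the lemma follows.
\end{proof}

\begin{theorem}\label{t4}
In cases $(M)$ and $(G)$ the following statements are equivalent.\newline
$(1)$ $\sup_{U\in\cU}\lambda(U)\min\{T(U),1\}<\infty$.\newline
$(2)$ For every $H\in\cD$ the semigroup $e^{-tH}$ is holomorphic on $L^1$.\newline
$(3)$ For every magnetic potential $A$ the semigroup $e^{-tL_A}$ is holomorphic on $L^1$.
\end{theorem}

\begin{proof}
Theorem \ref{t3} with $\omega=1$ shows that (1) implies (2), and (3) is a special case
of (2). Suppose that (1) fails. By Lemma \ref{l5} we can choose $U_n\in\cU$
inductively, with disjoint closures, so that each compact set meets only finitely many
of them and
\[
\lambda(U_n)T_1(U_n)\ge32n^3 .
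\]
Put $s_n=16n/T_1(U_n)$. Then $s_n\ge16/T(U_n)$, $s_n\ge16n$ and
$\lambda(U_n)/s_n\ge2n^2$. Let $A_n$ be the potential given by Lemma \ref{l4} for $U_n$
and $s_n$. The closures $\overline{U_n}$ are disjoint and locally finite, so there is one
magnetic potential $A$ which agrees with $A_n$ on $U_n$ (on $U_n\times U_n$ in case (G))
for every $n$. For any $\omega\ge0$ and all $n>\omega/16$ we obtain
\[
N_\omega(L_A)\ge n/\sqrt{96}.
\]
Thus $N_\omega(L_A)=\infty$ for every $\omega$, and (3) fails.
\end{proof}

\section{Application}

We first compare Theorem \ref{t1} with the usual kernel hypotheses. Here $(X,m)$ is again
arbitrary. The splitting used in the proof is familiar from estimates of the torsion
function \cite{bc,vo}.

\begin{proposition}\label{p1}
Suppose $e^{-tL}$ has a kernel $p_t(x,y)$. Let $K\ge1$, $0<\delta\le1$ and $\omega\ge0$.
Assume that for every $0<t<1/\omega$ and almost every $x$ there is a set $B$ with
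\[
\int_Bp_t(x,\cdot)\ge\delta,\qquad m(B)\,\|p_{t/2}(x,\cdot)\|_2^2\le K .
\]
Then $N_\omega(H)\le1+24\delta^{-1}\log(4K/\delta^2)$ for every $H\in\cD$.
\end{proposition}

\begin{proof}
Let $V$ be as in the definition of $Q_\omega$, and put $\lambda=\lambda(L+V)$ and
$t=\lambda^{-1}\log(4K/\delta^2)$. By Theorem \ref{t1} it is enough to show
$\|(L+V)^{-1}\|_\infty\le2t/\delta$. This is clear if $t\ge1/\omega$. Otherwise let
$p^V_t$ be the kernel of $e^{-t(L+V)}$. For almost every $x$ we have
\[
0\le p_t^V(x,\cdot)\le p_t(x,\cdot),\qquad
\|p^V_t(x,\cdot)\|_2\le e^{-\lambda t/2}\|p_{t/2}(x,\cdot)\|_2 .
\]
Splitting the integral of $p_t^V(x,\cdot)$ between $X\setminus B$ and $B$ gives
\[
\|e^{-t(L+V)}\|_\infty\le1-\delta+\sqrt K\,e^{-\lambda t/2}=1-\delta/2 .
\]
Hence $\int_0^\infty\|e^{-r(L+V)}\|_\infty\,dr\le2t/\delta$.
\end{proof}

Only an on-diagonal bound and a fixed share of the mass enter here. For a conservative
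semigroup on a doubling space with a Gaussian, sub-Gaussian or stable-like upper bound,
one takes for $B$ a ball about $x$ whose radius is a large multiple of the length scale
at time $t$.

Theorem \ref{t2} gives the right dependence on the dimension.

\begin{corollary}\label{c1}
Let $X$ be a complete connected Riemannian manifold of dimension $n$ with non-negative
Ricci curvature, and let $m$ be its volume. Then
\[
N_0(H)\le3+8\sqrt{2n}\qquad\text{for every }H\in\cD .
\]
This applies to all magnetic Laplacians and to the Hodge Laplacian on $1$-forms. On
$\mathbb{R}^n$ we have $\sup_AN_0(L_A)\ge\sqrt n/160$.
\end{corollary}

\begin{proof}
Let $\nu$ be a bounded probability density and $\rho=e^{-tL}\nu$. The manifold is
stochastically complete, so $\int\rho=1$. The Li--Yau inequality \cite{ly} states that
\[
\frac{|d\rho|^2}\rho-\Delta\rho\le\frac n{2t}\,\rho .
\]
For a compactly supported Lipschitz function $0\le\xi\le1$ put
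$J=\int\xi^2|d\rho|^2/\rho$. Integration by parts gives
$J\le n/(2t)+2\|d\xi\|_\infty\sqrt J$. By completeness we can let $\xi\uparrow1$ with
$\|d\xi\|_\infty\to0$, and we obtain $\cE(\sqrt\rho)\le n/(8t)$. So (F) holds with
$\delta=1$ and $K=n/8$, and Theorem \ref{t2} gives the upper bound. The Hodge Laplacian on
$1$-forms is $\nabla^*\nabla+\mathrm{Ric}$ and so belongs to $\cD$.

The unit ball $U$ of $\mathbb{R}^n$ has $T(U)=1/(2n)$, and $\lambda(U)\ge n^2/4$ by
Cheeger's inequality. Thus $q_0\ge n/8$, and Theorem \ref{t3} gives the lower bound.
\end{proof}

Next let $X$ be the lamplighter group $\mathbb{Z}_2\wr\mathbb{Z}$ with the counting
measure. Its points are pairs $(\xi,y)$ consisting of a finitely supported configuration
$\xi:\mathbb{Z}\to\mathbb{Z}_2$ and a position $y\in\mathbb{Z}$. Let $b$ be the transition
probability of the step which moves $y$ to one of $y\pm1$ with equal probability and
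resamples the lamps at the old and the new position uniformly. This graph has exponential
growth. The hypothesis of Proposition \ref{p1} fails for $\omega=0$: for large $t$ the
return probability is at least $e^{-Ct^{1/3}}$, while a set carrying a fixed share of the
mass has at least $e^{c\sqrt t}$ points.

\begin{proposition}\label{p2}
On the lamplighter graph $\sup_{H\in\cD}N_0(H)<\infty$.
\end{proposition}

\begin{proof}
We check (F). By transitivity we may take for $\nu$ the indicator of the identity. For
$t\le1$ the function $\eta=e^{-1/2}\nu$ will do. Let $t>1$ and $r=\lceil\sqrt t\,\rceil$.
The position $Y$ is a simple random walk on $\mathbb{Z}$ with jump rate $1$. Given its
path, if its range is an interval $I$ with at least two points, the lamps have the uniform
law $\sigma_I$ on the configurations supported in $I$.

For $I\supset[-2r,2r]$ let $c_I$ be the probability that the range at time $t/2$ is $I$
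and $|Y_{t/2}|\le r$. Standard estimates for the simple random walk give a constant
$0<c\le1$, independent of $t$, with two properties. First, $\sum_Ic_I\ge c$. Second, for
any two points of $[-r,r]$, the walk goes from one to the other in time $t/2$ without
leaving $[-2r,2r]$ with probability at least $c/r$. Consequently
\[
\eta(\xi,y)=\Bigl(\frac cr\sum_Ic_I\sigma_I(\xi)\Bigr)^{1/2}\Bigl(1-\frac{|y|}r\Bigr)_+
\]
satisfies $\eta^2\le e^{-tL}\nu$ and $\int\eta^2\ge2c^2/3$. The first factor does not
depend on the lamps in $[-2r,2r]$, and the second has energy $1/r$ on $\mathbb{Z}$. Hence
$\cE(\eta)\le r^{-2}\le1/t$, and Theorem \ref{t2} applies.
\end{proof}

Finally we show that in the theorem of Gl\"uck \cite{gl} the positivity of the dominated
semigroup cannot be replaced by self-adjointness on $L^2$.

\begin{proposition}\label{p3}
There are a graph of type $(G)$ and a magnetic potential $A$ such that $e^{-tL}$ is
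holomorphic on $L^1$ and $e^{-tL_A}$ is not.
\end{proposition}

\begin{proof}
Let $\Pi$ be the transition operator of the simple random walk on the $3$-regular tree, so
that $\|\Pi\|_2=2\sqrt2/3$. The binomial series gives
\[
\Lambda=(1-\Pi)^{1/2}=\sum_{k\ge1}a_k(1-\Pi^k),\qquad a_k>0,\quad\sum_{k\ge1}a_k=1 .
\]
Thus $\Lambda$ is the Laplacian of the weights $b_0(x,y)=\sum_ka_k\Pi^k(x,y)$, $x\ne y$,
with the counting measure. It satisfies $\Lambda\ge\gamma=(1-2\sqrt2/3)^{1/2}$ on $L^2$.
Its semigroup is subordinate to the contraction semigroup $e^{-t(1-\Pi)}$ by the
$1/2$-stable subordinator, so it is bounded holomorphic on $L^1$
\cite[Section IX.11]{yo}.

Let $X$ be the union of copies $X_1,X_2,\dots$ of the tree, each with the weights $b_0$,
and let $m=1/n$ at the points of $X_n$. Choose $o_n\in X_n$ and join $o_n$ to $o_{n+1}$ by
an edge of weight $1/(n+1)$. The new edges add a jump rate of at most $2$ at each vertex.
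So $L$ differs from $\bigoplus_nn\Lambda$ by an operator bounded on $L^1$ and on $L^2$.
Since $N_0(n\Lambda)=N_0(\Lambda)<\infty$, the semigroup $e^{-tL}$ is holomorphic on $L^1$.

Every finite $U\subset X_n$ has $\lambda(U)\ge n\gamma$. The process has bounded jump rates
on $X_n$ and leaves $X_n$ at rate at most $2$, so $T(U)\ge1/4$ for sufficiently large
finite $U\subset X_n$. Hence $q_1=\infty$, and Theorem \ref{t4} provides $A$.
\end{proof}

\end{document}
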